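# The Maier–Wielandt theorem fails for soluble groups

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

This paper is about groups $G=AB$ that are the product of two subgroups, and about how much of the subnormal structure of $G$ can be seen inside the factors. A subgroup that is normal in both $A$ and $B$ is normal in $G$. For finite groups the same is true of subnormality:

> If $G=AB$ is finite and $H\le A\cap B$ is subnormal in both $A$ and $B$, then $H$ is subnormal in $G$.

Maier [10] proved this for soluble $H$, and Wielandt [14] proved it in general. It implies, for instance, that the intersection of the Fitting subgroups of $A$ and $B$ lies in the Fitting subgroup of $G$.

We address two questions about infinite groups.

- Stonehewer [12] proved the theorem for groups whose derived subgroup is nilpotent. Franciosi, de Giovanni and Sysak [4] obtained further positive results under finiteness conditions. The problem is also discussed in the monographs [9, §7.7] and [2, §7.5]. We know of no published answer to the following.

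  **Question 1**: Does the Maier–Wielandt theorem hold for all soluble groups?

- In [5], the analogue for ascendant subgroups is proved for hyperabelian-by-finite groups of finite abelian section rank, and is shown to fail for arbitrary groups. One can keep the hypothesis of subnormality and weaken only the conclusion.

  **Question 2**: If $G$ is soluble and $H$ is subnormal in both factors, is $H$ at least ascendant in $G$? Does it help if $G$, $A$ and $B$ are finitely generated?

**Question 1** has a negative answer, already at the first derived length not covered by Stonehewer's theorem.

**Theorem A.** There is a countable soluble group $G=AB$ of derived length $3$ such that:

- $A$ and $B$ are metabelian maximal subgroups, interchanged by an automorphism of $G$,
- $A\cap B$ is a nontrivial torsion-free abelian group, and each of its subgroups is subnormal of defect at most $2$ in both $A$ and $B$,
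- no nontrivial subgroup of $A\cap B$ is subnormal, or even ascendant, in $G$.

The derived length of $G$, the derived length of each factor and the defect in each factor are all as small as possible (Corollary 4.3). Theorem A also answers the first half of **Question 2**. The second half is answered by:

**Theorem B.** There is a $3$-generator soluble group $\widehat G=\widehat A\widehat B$ of derived length at most $5$, with $2$-generator factors, and an infinite cyclic subgroup that is subnormal of defect at most $2$ in both factors but is not ascendant in $\widehat G$.

The examples come from valuation theory. We construct a coset in a valued field of characteristic $2$ whose elements have poles of arbitrarily small order, although every one of them has a pole. Modulo the valuation ring, the one-units act transitively on the elements with a given pole order. Rescaling the value group then moves any pole order to any other. So a metabelian group acts transitively on an affine space, and this yields the factorization.

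**Plan of the paper**:

- Section 2 proves the positive cases that make Theorem A sharp, and recalls how a transitive affine action gives a factorized group.
- Section 3 constructs the coset (Theorem 3.5) and the transitive action on it (Theorem 3.7).
- Section 4 proves Theorem A.
- Section 5 proves an embedding theorem for factorized groups and deduces Theorem B. It also gives a torsion-free example.
- Section 6 lists questions that our construction does not settle.

### 1.1 Notational conventions

- Groups act on the left, and $[x,y]=xyx^{-1}y^{-1}$.
- A subgroup $H$ is *subnormal of defect at most $d$* in $G$ if there is a chain $H=H_d\trianglelefteq\dots\trianglelefteq H_0=G$. It is *ascendant* if there is an ascending well-ordered chain of this kind from $H$ to $G$, with unions at limit ordinals.
- We use three elementary facts without comment:
  - if $H\le L\le G$ and $H$ is subnormal (ascendant) in $G$, then it is so in $L$, and so is $HN$ for every $N\trianglelefteq L$,
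  - a proper subnormal subgroup lies in a proper normal subgroup,
  - a proper ascendant subgroup is properly contained in its normalizer.

### 1.2 Borrowed ingredients

- Passing from transitive affine actions to factorized groups (Construction 2.2) is a standard device, going back to Sysak [13]. See also [2, §6.1].
- The series $c_\gamma$ of Construction 3.2 are Abhyankar's [1]. They give the classical Artin–Schreier defect extensions, studied systematically by Kuhlmann [8].
- Proposition 5.1 adapts the embedding method of B. H. Neumann and H. Neumann [11] so that it respects a factorization.

The new ingredients are the field $K$ over which all the $c_\gamma$ fall into one coset, and the transitive action on that coset. Apart from elementary Galois theory, the proofs of Theorems A and B quote only Theorem 3.1.

## 2 Subnormality in products

### 2.1 Two positive cases

The following is known; the second part is a special case of Stonehewer's theorem [12]. We include the short proof because the sharpness of Theorem A rests on it.

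**Proposition 2.1.** Let $G=AB$, and let $H\le A\cap B$ be subnormal of defect at most $d$ in both factors. Then $H$ is subnormal in $G$ if either of the following holds:

1. $H$ is normal in one of the factors (for instance, if that factor is abelian),
2. $G$ is metabelian.

*Proof.* For the **first case**, say $H\trianglelefteq A$. Since $G=BA$, every conjugate of $H$ is a conjugate by an element of $B$. So the normal closure $H^G$ lies in $B$, and $H$ is subnormal in $H^G\trianglelefteq G$.

For the **second case**, put $M_0=G'$, which is abelian, and $M_{i+1}=[H,M_i]$. Let $h\in H$ and $m\in M_0$, and write $m=ab$ with $a\in A$, $b\in B$. Since $a=mb^{-1}$ acts on $M_0$ as $b^{-1}$ does, we have
$$[h,m]=[h,a]\cdot a[h,b]a^{-1}=[h,a]\cdot b^{-1}[h,b]b .$$
Thus $M_1\le (A\cap M_0)(B\cap M_0)$. Taking commutators with $H$ a further $d$ times moves both of these factors into $H$, so $M_{d+1}\le H$. We obtain the chain
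$$H=HM_{d+1}\trianglelefteq HM_d\trianglelefteq\dots\trianglelefteq HM_0\trianglelefteq G.\qquad\square$$

### 2.2 Products from affine actions

**Construction 2.2.** Let $A$ be a group, $V$ an $A$-module and $M\le V$ a submodule. Let $X=x_0+M$ be a coset that is invariant under $A$. The group $G=M\rtimes A$ acts on $X$ by
$$(m,a)\cdot x=m+ax .$$
Denote by $B$ the stabilizer of $x_0$ in $G$. Explicitly,
$$B=\{(x_0-ax_0,\,a)\mid a\in A\}.$$

**Lemma 2.3.** In Construction 2.2:

1. $G=M\rtimes B$, and $A\cap B$ is the stabilizer of $x_0$ in $A$.
2. Conjugation by $x_0$ in $V\rtimes A$ restricts to an automorphism of $G$ that maps $A$ onto $B$.
3. If $U$ is an abelian normal subgroup of $A$, then $U_B=B\cap MU$ is an abelian normal subgroup of $B$ containing $U\cap B$.
4. If $A$ is transitive on $X$, then $G=AB$.

*Proof.* The first claim follows from the formula for $B$. Conjugation by $x_0$ fixes $M$ pointwise and sends $(0,a)$ to $(x_0-ax_0,a)$, which gives the second. For the third, $MU$ is normal in $G$, and $U_B$ embeds in $MU/M\cong U$. For the last, given $g\in G$, choose $a\in A$ with $gx_0=ax_0$. Then $a^{-1}g\in B$. $\square$

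We therefore look for a soluble group $A$ that is transitive on $X$, together with an abelian normal subgroup $U$. We need an element $u\in U$ that fixes a point of $X$, while $u-1$ is far from nilpotent on $M$.

## 3 A coset of Hahn series

Throughout this section $\Gamma$ is a countable ordered field.

### 3.1 Hahn series

For an ordered abelian group $\Delta$, denote by $\mathbb F_2((t^\Delta))$ the set of formal sums $x=\sum_{\gamma\in S}t^\gamma$, where $S\subseteq\Delta$ is well-ordered. The set $S$ is the *support* of $x$. We put $v(x)=\min S$ and $v(0)=\infty$. The following is classical, see [7] or [3, §18.4].

**Theorem 3.1.** With the usual sum and product of series, $\mathbb F_2((t^\Delta))$ is a field and $v$ is a valuation on it. This valued field is henselian: its valuation ring has exactly one extension to a valuation ring of any given algebraic extension field.

We work inside $\mathbb K=\mathbb F_2((t^\Gamma))$, with valuation ring $\mathcal O=\{x\mid v(x)\ge0\}$. Since the only nonzero coefficient is $1$, we have
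$$v(x)=v(y)\ne\infty\quad\Longrightarrow\quad v(x-y)>v(x).\tag{1}$$

Denote by $\Lambda\subseteq\mathbb K$ the set of series whose support lies in a finitely generated subgroup of $(\Gamma,+)$. It is the directed union of the fields $\Lambda_\Delta=\mathbb F_2((t^\Delta))$ over the finitely generated subgroups $\Delta$, so it is a subfield.

### 3.2 The coset $Y$

**Construction 3.2.** For $\gamma>0$ put
$$c_\gamma=t^{-\gamma}+t^{-\gamma/2}+t^{-\gamma/4}+\dots\in\mathbb K .$$
Squaring a series in characteristic $2$ doubles its exponents, so
$$v(c_\gamma)=-\gamma,\qquad c_\gamma^2+c_\gamma=t^{-2\gamma}\in\Lambda.\tag{2}$$
Let $K$ be the subfield of $\mathbb K$ generated by all $t^\gamma$ with $\gamma\in\Gamma$ and all sums $c_\gamma+c_\delta$ with $\gamma,\delta>0$. It is countable. Define
$$Y=c_1+K .$$
Every $c_\gamma$ belongs to $Y$. Hence:
$$\text{for all }y\in Y\text{ and }\gamma>0\text{ there is }k\in K\text{ with }y=k+c_\gamma.\tag{3}$$

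By (3), the elements of $Y$ can be approximated by elements of $K$ up to a pole of arbitrarily small order. **Our goal** is to show that the pole can never be removed altogether.

**Lemma 3.3.** A sum of an odd number of series $c_\gamma$, repetitions allowed, does not belong to $\Lambda$.

*Proof.* Call two indices equivalent if their ratio is an integral power of $2$. Some equivalence class contains an odd number of the indices in the sum, counted with multiplicity. Let $\gamma$ be the least of these indices.

For each $n\ge0$, the exponent $-\gamma/2^n$ occurs in every summand whose index lies in this class, and in no other summand. So it lies in the support of the sum. These exponents generate a copy of $\mathbb Z[1/2]$, which is not contained in a finitely generated abelian group. $\square$

**Lemma 3.4.** Let $b_1,\dots,b_n$ be elements of the form $c_\gamma+c_\delta$, and let $E=\Lambda(b_1,\dots,b_n)$. Then $c_1\notin E$.

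*Proof.* By (2), each $b_i$ is a root of a separable polynomial $Z^2+Z+\lambda_i$ over $\Lambda$, whose other root is $b_i+1$. So $E/\Lambda$ is Galois. The maps
$$\chi_i(g)=g(b_i)+b_i$$
are homomorphisms $\operatorname{Gal}(E/\Lambda)\to\mathbb F_2$, and together they embed the Galois group in $\mathbb F_2^n$.

Suppose that $c_1\in E$. By (2), $\chi(g)=g(c_1)+c_1$ is also a homomorphism to $\mathbb F_2$. It extends to a linear functional on $\mathbb F_2^n$, so $\chi=\sum_{i\in I}\chi_i$ for some set $I$ of indices. Then $c_1+\sum_{i\in I}b_i$ is fixed by the Galois group, and so lies in $\Lambda$. This contradicts Lemma 3.3. $\square$

**Theorem 3.5.** Every $y\in Y$ satisfies $v(y)<0$.

*Proof.* Write $y=c_1+k$ with $k\in K$. Then $k$ lies in a field $E$ as in Lemma 3.4. By that lemma and (2), the field $E(c_1)$ is a quadratic extension of $E$. Its nontrivial automorphism sends $c_1$ to $c_1+1$, and hence $y$ to $y+1$. So $y$ and $y+1$ have the same minimal polynomial $P$ over $\Lambda$.

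Choose a finitely generated subgroup $\Delta$ such that the coefficients of $P$ lie in $\Lambda_\Delta$. Then $P$ is irreducible over $\Lambda_\Delta$, so the field $\Lambda_\Delta(y)$ has an automorphism over $\Lambda_\Delta$ sending $y$ to $y+1$. By Theorem 3.1, this automorphism preserves the valuation ring $\mathcal O\cap\Lambda_\Delta(y)$, and hence its maximal ideal. Therefore
$$v(y)>0\iff v(y+1)>0 .$$
If $v(y)\ge0$, then exactly one of $y$ and $y+1$ has zero constant term, so exactly one of them has positive value. This is a contradiction. $\square$

### 3.3 A transitive action

**Construction 3.6.** Consider two abelian groups.

- The multiplicative group of *one-units* of $K$:
  $$U=\{u\in K\mid v(u-1)>0\}.$$
- The multiplicative group $\Sigma$ of positive elements of $\Gamma$. It acts on $\mathbb K$ by the field automorphisms
  $$\sigma\Big(\sum_{\gamma\in S}t^\gamma\Big)=\sum_{\gamma\in S}t^{\sigma\gamma}.$$

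We have $v(\sigma(x))=\sigma\cdot v(x)$ and $\sigma(c_\gamma)=c_{\sigma\gamma}$. So $\Sigma$ preserves $\mathcal O$, $K$, $U$ and $Y$.

Put $A=U\rtimes\Sigma$. This metabelian group acts on the additive group of $\mathbb K$ by $(u,\sigma)x=u\,\sigma(x)$, and it preserves $\mathcal O$ and $K$. Define
$$V=\mathbb K/\mathcal O,\qquad M=(K+\mathcal O)/\mathcal O,\qquad X=(Y+\mathcal O)/\mathcal O .$$
Then $V$ is an $A$-module, $M$ is a submodule and $X$ is a coset of $M$. We write $\bar x$ for the image in $V$ of $x\in\mathbb K$.

**Theorem 3.7.** The coset $X$ is invariant under $A$, and $A$ is transitive on it.

*Proof.* We begin with **invariance**. It is clear for $\Sigma$. Let $1\ne u\in U$ and $y\in Y$, and put $\varepsilon=v(u-1)>0$. By (3) we can write $y=k+c_\varepsilon$ with $k\in K$. Then
$$uy=y+(u-1)k+(u-1)c_\varepsilon .$$
The second summand lies in $K$, and the third has value $0$. So $u\bar y\in X$.

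For **transitivity**, let $x,y\in Y$. By Theorem 3.5 both have negative value, so $\sigma=v(x)/v(y)$ lies in $\Sigma$. Replacing $y$ by $\sigma(y)$, we may assume that
$$v(x)=v(y)=-\rho<0 .$$
We may also assume that $x\neq y$. The difference $x-y$ lies in $K$, and by (1)
$$\varepsilon:=v(x-y)+\rho>0 .$$

Choose $\gamma$ with $0<\gamma<\min(\rho,\varepsilon)$, and use (3) to write $y=k+c_\gamma$ with $k\in K$. Since $v(c_\gamma)=-\gamma>-\rho$, we have $v(k)=-\rho$. Define
$$u=1+\frac{x-y}{k}\in K .$$
Then $v(u-1)=\varepsilon$, so $u\in U$. Finally,
$$uy=y+(u-1)k+(u-1)c_\gamma=x+(u-1)c_\gamma ,$$
and the last summand has value $\varepsilon-\gamma>0$. Thus $u\bar y=\bar x$. $\square$

**Lemma 3.8.** The $A$-module $M$ is simple.

*Proof.* It is nonzero because it contains the image of $t^{-1}$. Let $\bar k\neq0$ with $k\in K$, so that $v(k)<0$, and let $l\in K$ be nonzero. Choose $\sigma\in\Sigma$ with $\sigma\cdot v(k)<v(l)$, and put $k'=\sigma(k)$. Then $u=1+l/k'$ lies in $U$, and $u\bar k'-\bar k'=\bar l$. So $\bar k$ generates $M$. $\square$

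## 4 The counterexample

Apply Construction 2.2 to the data of Construction 3.6, with base point $x_0=\bar c_1$. We obtain a countable group $G=M\rtimes A$ of derived length at most $3$, and a subgroup $B\cong A$. By Theorem 3.7 and Lemma 2.3,
$$G=AB .$$

**Lemma 4.1.** We have
$$A\cap B=\{u\in U\mid v(u-1)\ge1\}.$$
This is a torsion-free abelian group containing $1+t$. Each of its subgroups is subnormal of defect at most $2$ in both $A$ and $B$.

*Proof.* An element $(u,\sigma)$ fixes $\bar c_1$ if and only if $uc_\sigma-c_1\in\mathcal O$. If $\sigma\ne1$, the two terms have the distinct negative values $-\sigma$ and $-1$, so this fails. If $\sigma=1$, the condition reads $v(u-1)-1\ge0$. This proves the formula.

The group $U$ is torsion-free. Indeed, $u^2-1=(u-1)^2$, and for odd $n$ the factor $1+u+\dots+u^{n-1}$ of $u^n-1$ has constant term $1$.

If $H\le A\cap B$, then $H$ lies in the abelian groups $U$ and $U_B$ of Lemma 2.3. So $H\trianglelefteq U\trianglelefteq A$ and $H\trianglelefteq U_B\trianglelefteq B$. $\square$

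**Theorem 4.2.** Let $1\neq H\le A\cap B$.

1. $H$ is not subnormal in $G$.
2. If $\Gamma$ is non-archimedean, then $H$ is not ascendant in $G$.

*Proof.* Pick $1\ne u\in H$. Since $H$ is abelian, $\langle u\rangle$ is normal in $H$. It is therefore enough to prove both claims for $\langle u\rangle$ inside the subgroup
$$L=M\rtimes\langle u\rangle .$$
Put $e=u-1\in K$ and $\eta=v(e)\geq 1$. Multiplication by $e$ is defined on $M$ because $e\in\mathcal O$, and
$$[u,m]=em\qquad\text{for all } m\in M .$$

For the **first claim**, we have $eK=K$, and hence $eM=M$. So the normal closure of $\langle u\rangle$ in $L$ is all of $L$. As $\langle u\rangle\ne L$, it is not subnormal in $L$.

For the **second claim**, choose $s\in\Gamma$ larger than every integer, and put
$$N=\{m\in M\mid e^nm=0\text{ for some }n\ge1\}.$$
This is a normal subgroup of $L$. Let $m_0\in M$ be the image of $t^{-s\eta}$. For every $n$ we have
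$$v(e^nt^{-s\eta})=(n-s)\eta<0,$$
so $m_0\notin N$. Hence $N\langle u\rangle$ is a proper subgroup of $L$.

If $m\in M$ normalizes $N\langle u\rangle$, then $em=[u,m]$ lies in $M\cap N\langle u\rangle=N$, and so $m\in N$. Since $L=M\langle u\rangle$, the subgroup $N\langle u\rangle$ is its own normalizer in $L$. It is therefore not ascendant in $L$, and neither is $\langle u\rangle$. $\square$

*Proof of Theorem A.* Take $\Gamma=\mathbb Q(s)$, ordered so that $s$ exceeds every integer. Lemma 4.1 and Theorem 4.2 give the statements about $A\cap B$. By Proposition 2.1 the group $G$ is not metabelian, so its derived length is exactly $3$.

The automorphism of Lemma 2.3(2) maps $A$ onto $B$. It interchanges them because $2x_0=0$. A subgroup containing $A$ is the product of $A$ and a submodule of $M$, so $A$ is maximal by Lemma 3.8. Hence $B$ is maximal too. $\square$

Together with Proposition 2.1, this locates the boundary exactly.

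**Corollary 4.3.** Let $n,p,q,d,d'$ be positive integers. Consider the following statement.

> Let $G=AB$, where $G$, $A$, $B$ are soluble of derived lengths at most $n$, $p$, $q$. If $H\le A\cap B$ is subnormal of defect at most $d$ in $A$ and at most $d'$ in $B$, then $H$ is subnormal in $G$.

It is true if and only if $n\le2$ or one of $p,q,d,d'$ equals $1$.

The consequence for Fitting subgroups mentioned in the introduction also fails. This remains so if the Fitting subgroup of $G$ is replaced by the Hirsch–Plotkin radical, that is, the largest locally nilpotent normal subgroup.

**Corollary 4.4.** In the group of Theorem A, the subgroup $A\cap B$ lies in the Fitting subgroups of both $A$ and $B$. It meets the Hirsch–Plotkin radical of $G$ trivially.

*Proof.* The first part holds because $A\cap B\le U\cap U_B$. Suppose that $1\ne u\in A\cap B$ lies in the Hirsch–Plotkin radical, and take $e$ and $m_0$ as in the proof of Theorem 4.2. Then $[u,m_0]$ also lies in the radical, so $\langle u,[u,m_0]\rangle$ is nilpotent. This gives $e^nm_0=0$ for some $n$, contradicting $m_0\notin N$. $\square$

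**Variation.** For $\Gamma=\mathbb Q$, every nontrivial $H\le A\cap B$ is ascendant in $G$ without being subnormal. Indeed, the subgroups $M_j=\{m\in M\mid t^jm=0\}$ exhaust $M$ and satisfy $[H,M_{j+1}]\le M_j$. So $HM_j\trianglelefteq HM_{j+1}$, and their union satisfies $HM\trianglelefteq UM\trianglelefteq G$.

**Remark 4.5.** The stabilizer in $A$ of $\bar c_\gamma$ is $\{u\in U\mid v(u-1)\ge\gamma\}$. So the point stabilizers of the transitive action on $X$ form an infinite chain, and $A\cap B$ is conjugate to a proper subgroup of itself. This cannot happen in a periodic group.

## 5 Finitely generated and torsion-free examples

### 5.1 An embedding theorem for products

For a group $P$, denote by $P\operatorname{Wr}\mathbb Z=P^{\mathbb Z}\rtimes\mathbb Z$ the unrestricted wreath product. Conjugation by the generator of $\mathbb Z$, which we call the *shift*, sends a function $f$ to $n\mapsto f(n-1)$. Denote by $P^{(\mathbb Z)}$ the normal subgroup of finitely supported functions. Put
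$$W(P)=(P\operatorname{Wr}\mathbb Z)\operatorname{Wr}\mathbb Z,\qquad P^{(\mathbb Z\times\mathbb Z)}=\big(P^{(\mathbb Z)}\big)^{(\mathbb Z)} .$$
We will use the following properties:

- if $Q\le P$, then $W(Q)\le W(P)$,
- if $Q\trianglelefteq P$, then $Q^{(\mathbb Z\times\mathbb Z)}\trianglelefteq W(P)$,
- if $P$ is soluble of derived length $d$, then $W(P)$ is soluble of derived length at most $d+2$.

**Proposition 5.1.** Let $G=AB$ be any countable group. There are subgroups $\widehat A=\langle z,f\rangle$ and $\widehat B=\langle z,g\rangle$ of $W(G)$ such that
$$A^{(\mathbb Z\times\mathbb Z)}\le\widehat A\le W(A),\qquad B^{(\mathbb Z\times\mathbb Z)}\le\widehat B\le W(B),\qquad \langle z,f,g\rangle=\widehat A\widehat B .$$

*Proof.* **Step 1**: We move the factorization into a derived subgroup. Let $r$ be the shift of $G\operatorname{Wr}\mathbb Z$. For $a\in A$ and $b\in B$ define functions $\lambda_a,\rho_b\in G^{\mathbb Z}$ by
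$$\lambda_a(n)=\begin{cases}a&n\le0\\1&n>0,\end{cases}\qquad\rho_b(n)=\begin{cases}1&n<0\\b&n\ge0.\end{cases}$$
Consider the countable groups
$$A_1=\langle r,\lambda_a\mid a\in A\rangle,\qquad B_1=\langle r,\rho_b\mid b\in B\rangle,\qquad G_1=\langle A_1,B_1\rangle .$$

The commutator $[r,\lambda_a]$ has the value $a$ at $1$ and is trivial elsewhere. The commutator $[r,\rho_b]$ has the value $b^{-1}$ at $0$ and is trivial elsewhere. So $A^{(\mathbb Z)}\le A_1'$ and $B^{(\mathbb Z)}\le B_1'$. Since $G=AB$, the normal subgroup $D=G^{(\mathbb Z)}$ satisfies
$$D=A^{(\mathbb Z)}B^{(\mathbb Z)}\le G_1' .$$
Modulo $D$, the element $r$ is central in $G_1$, and each $\lambda_a$ commutes with each $\rho_b$. So the images of $A_1$ and $B_1$ commute elementwise. It follows that
$$G_1'=A_1'\,D\,B_1'=A_1'B_1' .\tag{4}$$

**Step 2**: We choose the generators. Enumerate all the elements of $A_1$ as $x_0,x_1,\dots$ and those of $B_1$ as $y_0,y_1,\dots$. Let $z$ be the shift of $G_1\operatorname{Wr}\mathbb Z\le W(G)$. Define $f,g\in G_1^{\mathbb Z}$ by
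$$f(2^{2i})=x_i,\qquad g(2^{2i+1})=y_i\qquad(i\ge0),$$
with all other values trivial. Then $\widehat A=\langle z,f\rangle\le W(A)$ and $\widehat B=\langle z,g\rangle\le W(B)$.

Put $f_n=z^nfz^{-n}$ and $g_n=z^ngz^{-n}$. Both are supported in $n+T$, where $T=\{1,2,4,\dots\}$. A nonzero integer is a difference of two elements of $T$ in at most one way. So distinct translates of $T$ share at most one point.

In particular, for $i\ne j$ the commutator $[f_{-4^i},f_{-4^j}]$ has the value $[x_i,x_j]$ at $0$ and is trivial elsewhere. The same argument applies to $g$. Conjugating by powers of $z$, we obtain
$$(A_1')^{(\mathbb Z)}\le\widehat A,\qquad(B_1')^{(\mathbb Z)}\le\widehat B .\tag{5}$$
By Step 1, this gives $A^{(\mathbb Z\times\mathbb Z)}\le\widehat A$ and $B^{(\mathbb Z\times\mathbb Z)}\le\widehat B$.

**Step 3**: We verify the factorization. The subgroup $E=(G_1')^{(\mathbb Z)}$ is normal in $G_1\operatorname{Wr}\mathbb Z$. By (4),
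$$E=(A_1')^{(\mathbb Z)}(B_1')^{(\mathbb Z)} ,$$
so $E\le\langle z,f,g\rangle$ by (5). The supports of $f_n$ and $g_{n'}$ share at most one point if $n\ne n'$, and none if $n=n'$. So $[f_n,g_{n'}]\in E$.

Hence the groups $F=\langle f_n\mid n\in\mathbb Z\rangle$ and $F^*=\langle g_n\mid n\in\mathbb Z\rangle$ commute modulo $E$. Both are normalized by $z$. Therefore
$$\langle z,f,g\rangle=F\,E\,F^*\langle z\rangle=\Big(F\,(A_1')^{(\mathbb Z)}\Big)\Big((B_1')^{(\mathbb Z)}F^*\langle z\rangle\Big)\subseteq\widehat A\widehat B .$$
The reverse inclusion is clear. $\square$

*Proof of Theorem B.* Apply Proposition 5.1 to the group $G=AB$ of Theorem A, and put $\widehat G=\widehat A\widehat B$. This is a $3$-generator subgroup of $W(G)$, so it is soluble of derived length at most $5$. It contains $G^{(\mathbb Z\times\mathbb Z)}$. Identify $G$ with the coordinate subgroup at $(0,0)$, and let $H=\langle1+t\rangle\le A\cap B$.

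The abelian group $U^{(\mathbb Z\times\mathbb Z)}$ contains $H$, lies in $\widehat A$ and is normal in $W(A)$. So $H$ is subnormal of defect at most $2$ in $\widehat A$. The same argument with $U_B$ applies to $\widehat B$. Finally, $H$ is not ascendant in the subgroup $G$, so it is not ascendant in $\widehat G$. $\square$

### 5.2 Removing the torsion

**Corollary 5.2.** There is a torsion-free soluble group of derived length at most $4$ that is a product of two subgroups, together with a subgroup that is subnormal of defect at most $2$ in both factors but is not ascendant in the whole group.

*Proof.* Write the group of Theorem A as $F/R$ with $F$ free. By a theorem of Higman [6], $F/R'$ is torsion-free for every normal subgroup $R$ of a free group $F$. It is soluble of derived length at most $4$.

Take the full preimages in $F/R'$ of $A$, $B$ and $H=\langle1+t\rangle$. The factorization and the two subnormal chains lift. The preimage of $H$ is not ascendant, because its image $H$ is not. $\square$

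## 6 Open questions

Our construction leaves the following undecided.

- The group $A\cap B$ in Theorem A is torsion-free. Does the Maier–Wielandt theorem hold in every soluble group when $H$ is **finite**?
- Does it hold in every soluble group when one factor is **nilpotent**?
- What is the least derived length of a **finitely generated** soluble counterexample? By Proposition 2.1 and Theorem B it is $3$, $4$ or $5$.
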